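\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,tikz}
\usepackage[margin=1.1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lads}{\ell_{\text{AdS}}}
\newcommand{\lct}{\ell_{\text{ct}}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\divider}{\begin{center}$\blacklozenge\blacklozenge\blacklozenge\blacklozenge$\end{center}}

\title{\bf Mass Bounds Action Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the action of the Wheeler-DeWitt patch grows no faster than twice the mass, at every moment of a spherically symmetric gravitational collapse in AdS. The result holds for matter whose Lagrangian obeys a local inequality, which is satisfied by Maxwell fields, dust, null dust, and fluids with pressure up to a third of the energy density. The coefficient is optimal. The proof rests on an exact formula for the instantaneous rate, which also caps the known overshoot of two-sided black holes. Some condition on the Lagrangian is unavoidable: a massless scalar field with its usual action can exceed any multiple of the mass.
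\end{abstract}

A black hole that has settled down accumulates action at a rate set by its mass. Brown, Roberts, Susskind, Swingle and Zhao found that the action $I$ of the Wheeler-DeWitt (WDW) patch of an eternal neutral AdS black hole grows at late times at the rate $2M$ \cite{CA,CAlong}. They proposed that $I/\pi\hbar$ is the complexity of the dual state (CA-duality). In that dictionary, $2M$ is the speed limit that Lloyd conjectured for any computer of energy $M$ \cite{Lloyd}.

A speed limit ought also to constrain systems that have not settled down, and here much less is known. Yang proved the late-time bound for stationary black holes whose matter stays outside the horizon and obeys the strong energy condition \cite{Yang}. The case of matter that extends inside has recently been described as open \cite{LLXY}. At finite times the eternal black hole overshoots $2M$ \cite{Carmi}, and there are further violations with exotic asymptotics \cite{SwingleWang} or time-dependent sources \cite{MoosaDiv}. On the other hand, a black hole made from one thin null shell respects the bound throughout its history \cite{Moosa,CMM}. For the competing volume proposal, Engelhardt and Folkestad obtained a general bound on dynamical spherically symmetric spacetimes \cite{EF}. We know of no such theorem for the action. This paper supplies one.

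We work with smooth spherically symmetric spacetimes of dimension $n+2\geq 3$, and with the action
\be
I=\frac{1}{16\pi G}\int\sqrt{|g|}\,(\CR-2\Lambda)+\int\sqrt{|g|}\,\CL+\text{boundary terms},
\qquad \Lambda=-\frac{n(n+1)}{2\lads^2}.
\label{eq:action}
\ee
The matter Lagrangian $\CL$ includes the Maxwell term. The boundary terms, written out below, are those of Lehner, Myers, Poisson and Sorkin, including their null counterterm \cite{LMPS}.

The patch at time $t$ is the region between two light sheets, $\CN_+$ to the future and $\CN_-$ to the past, which meet on a sphere of large area radius $R$ (Fig.~\ref{fig:patch}). We remove a fixed neighborhood of any singularity. As usual, where a sheet meets this cutoff, the cutoff is a spacelike surface of constant area radius $r_0$. We call the patch a \emph{collapse} if
\begin{itemize}
\item[(i)] $\CN_-$ starts at a regular center and contains no anti-trapped sphere, and
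\item[(ii)] $\CN_+$ ends at a regular center or on the cutoff.
\end{itemize}
Condition (i) says that the patch does not reach into a white hole. By the focusing theorem, there are no anti-trapped spheres if the ingoing radial light rays that cross $\CN_-$ came from the boundary, or were contracting on some initial slice.

With $\rho$ the energy density and $p_r$ the radial pressure, define the radial boost invariant
\be
\eta\equiv\tfrac12(\rho-p_r)=-\tfrac12 g^{ab}T_{ab},
\ee
where $a,b$ run over the two directions normal to the spheres. Our main result is that \emph{every collapse that obeys the null energy condition satisfies}
\be
\text{Collapse bound:}\qquad |\CL|\leq\eta\quad\Longrightarrow\quad\frac{dI}{dt}\leq 2M(t).
\label{eq:main}
\ee
The conditions on the matter are needed only on the two sheets. No stationarity or late-time limit is assumed, matter may be inside the horizon, and energy may be entering through the boundary. The inequality is exact for every $R$ and $r_0$, and it does not involve the length scale in the counterterm.

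\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.25]
\fill[gray!25] (1.85,1)--(0.85,2)--(0,2)--(0,-0.85)--cycle;
\draw (0,-1)--(0,2);
\draw[very thick] (2,-1)--(2,2);
\draw[very thick,dashed] (0,2)--(2,2);
\draw[dotted] (0,0)--(2,2);
\draw[thick] (0.85,2)--(1.85,1)--(0,-0.85);
\node at (0.85,1.55) {$\CN_+$};
\node at (1.2,-0.1) {$\CN_-$};
\node at (2.2,1) {$t$};
\fill[gray!25] (6.85,1)--(5.85,2)--(5.15,2)--(4.15,1)--(5.5,-0.35)--cycle;
\draw[very thick] (4,-1)--(4,2);
\draw[very thick] (7,-1)--(7,2);
\draw[very thick,dashed] (4,2)--(7,2);
\draw[very thick,dashed] (4,-1)--(7,-1);
\draw[dotted] (4,-1)--(7,2);
\draw[dotted] (4,2)--(7,-1);
\draw[thick] (5.85,2)--(6.85,1)--(5.5,-0.35)--(4.15,1)--(5.15,2);
\node at (5.85,1.55) {$\CN_+$};
\node at (6.55,0.2) {$\CN_-$};
\node at (7.2,1) {$t$};
\node at (3.75,1) {$t_L$};
\end{tikzpicture}
\caption{WDW patches (shaded) of a collapse (left) and of a two-sided black hole (right). A sheet can end at a regular center, on the cutoff at a singularity (dashed), or at a joint with the sheet from the other boundary.}
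\label{fig:patch}
\end{figure}

\divider

The bound follows from an exact formula for $dI/dt$. Let $r$ be the area radius and $\Omega$ the area of the unit $n$-sphere, and set $c=\Omega/16\pi G$. The Misner-Sharp mass \cite{MS} is
\be
m=cn\,r^{n-1}(f_0-f),\qquad f=(\nabla r)^2,\qquad f_0=1+\frac{r^2}{\lads^2}.
\ee
We take the surface $r=R$ to be timelike, and normalize $t$ so that its proper time is $\sqrt f\,dt$. The mass $M(t)$ is the value of $m$ there. As $R\to\infty$ these become the boundary time and the energy above global AdS.

Both sheets contract as they leave $r=R$, and by the null energy condition they keep contracting. So $r$ is a good coordinate along each. Near the sheets we use the Bondi forms of the metric,
\be
ds^2=-A^2f\,dv^2+2A\,dv\,dr+r^2d\Omega_n^2,\qquad
ds^2=-A^2f\,du^2-2A\,du\,dr+r^2d\Omega_n^2.
\label{eq:bondi}
\ee
The sheet $\CN_+$ is $v=t$ in the first chart, and $\CN_-$ is $u=t$ in the second. Each chart has its own redshift factor $A>0$, with $A=1$ at $r=R$. A prime will denote $d/dr$ along the sheet in question. The generator $k=\partial_r$ obeys $\nabla_kk=\kappa k$ with $\kappa=A'/A$.

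We claim that, with any left boundary time held fixed,
\be
\frac{dI}{dt}=\Gamma_+-\Gamma_-,\qquad
\Gamma_\pm=\tau_\pm+\int_{\CN_\pm}dr\,A\left(m'+\Omega r^n\CL\right).
\label{eq:master}
\ee
Each integral runs outward from the tip of the sheet to $R$. The term $\tau$ is evaluated at the tip. Writing $H=cn\,r^{n-1}Af$, it is
\be
\tau=\begin{cases}
0 & \text{at a regular center},\\[2pt]
-2H & \text{on the cutoff } r=r_0,\\[2pt]
-H\log\left(n^2\lct^2|f|/r^2\right) & \text{at a joint with a fixed light sheet}.
\end{cases}
\label{eq:tips}
\ee
Here $\lct$ is the length scale in the counterterm. The derivation will not use the field equations.

First we record the boundary terms of \cite{LMPS}, with signs as in \cite{CMM}. The counterterm makes their sum independent of how the sheets are parametrized, so we may use $r$ as the parameter. Each sheet then contributes
\be
2c\int dr\left[r^n\kappa+nr^{n-1}\log\frac{n\lct}{r}\right].
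\label{eq:sheet}
\ee
A joint of two sheets with generators $k$ and $\tilde k$ contributes $\pm2cr^n\log|k\cdot\tilde k/2|$. The sign is plus at the top or bottom of the patch and minus at $r=R$. In the first chart of Eq.~\ref{eq:bondi} the outgoing generator is
\be
\tilde k=\partial_r+\frac{2}{Af}\,\partial_v,\qquad\text{so that}\qquad k\cdot\tilde k=\frac2f .
\label{eq:ktilde}
\ee
A future cutoff with future-pointing unit normal $N$ contributes $-\frac{1}{8\pi G}\int\sqrt{h}\,\nabla\cdot N$, together with $2cr^n\log|k\cdot N|$ where it meets a sheet. A regular tip contributes nothing \cite{Bernamonti}. The past boundary terms are the time reverses of these.

When $t$ advances, the patch gains a sliver along $\CN_+$ and loses one along $\CN_-$. The two calculations are related by time reversal, so we do the first. Let $\Box$ and $\CR_2$ be the wave operator and the curvature of the $(v,r)$ metric. Then
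\be
\Box r=f'+\kappa f,\qquad A\CR_2=-2\partial_v\kappa-X',\qquad
X\equiv A(f'+2\kappa f)=A(2\Box r-f'),
\ee
and the full curvature is $\CR=\CR_2+n(n-1)(1-f)/r^2-2n\Box r/r$. Substituting, and using $n(n-1)r^{n-2}-2\Lambda r^n=n(r^{n-1}f_0)'$, gives
\be
cAr^n(\CR-2\Lambda)=-2cr^n\partial_v\kappa-c\,(r^nX)'+Am'.
\label{eq:density}
\ee
The sliver contributes the radial integral of this expression plus $A\Omega r^n\CL$. The first term on the right cancels against the time derivative of the integrand of Eq.~\ref{eq:sheet}. The last term, with the matter term, is the integral in Eq.~\ref{eq:master}. It remains to deal with the values of $-cr^nX$ at the two ends.

At $r=R$ the two sheets together leave $cR^n(X_--X_+)$. Since $\Box r$ is a scalar and $A=1$, this equals $cR^n(f'_+-f'_-)$. By Eq.~\ref{eq:ktilde} it is $-2cR^n\partial_tf/f$. The joint at $r=R$ has action $2cR^n\log f$, whose time derivative cancels it exactly.

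At the tip we are left with $+cr^nX$. This vanishes at a regular center, which gives the first line of Eq.~\ref{eq:tips}.

On the cutoff, $N=\nabla r/\sqrt{-f}$ and the volume element is $\sqrt h=Ar^n\sqrt{-f}$. Hence
\be
\sqrt h\,\nabla\cdot N=\tfrac12r^nX+nr^{n-1}Af-\tfrac12r^n\partial_v\log|f|.
\ee
The surface term therefore grows at the rate $-cr^nX-2H+cr^n\partial_v\log|f|$. The adjacent joint has action $-cr^n\log|f|$. Adding everything leaves $-2H$, the second line of Eq.~\ref{eq:tips}.

At a joint with a fixed sheet, the tip slides along that sheet with $dr/dt=Af/2$. Let $\tilde\kappa$ and $\tilde f'$ refer to the fixed sheet, so that $\Box r=\tilde f'+\tilde\kappa f$ as well. The moving endpoints of the two integrals in Eq.~\ref{eq:sheet} give $-cr^nAf(\kappa+\tilde\kappa)-2H\log(n\lct/r)$. The joint has action $-2cr^n\log|f|$ and gives $-H\log|f|-cr^nA\tilde f'$. The terms without logarithms add up to
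\be
cr^nA\left[(f'+2\kappa f)-(\kappa+\tilde\kappa)f-\tilde f'\right]=cr^nA\left[\Box r-\Box r\right]=0 .
\ee
The logarithms make up the third line of Eq.~\ref{eq:tips}. This proves Eq.~\ref{eq:master}.

We now impose the field equations. Along either sheet, with $j=T_{\mu\nu}k^\mu k^\nu\geq0$, the two radial Einstein equations are \cite{MS}
\be
\kappa=\frac{8\pi G}{n}\,rj,\qquad m'=\Omega r^n\left(\eta+\tfrac12fj\right).
\label{eq:einstein}
\ee
Inside a black hole $f$ is negative, so $m$ need not increase outward and can greatly exceed $M$. The redshifted mass $W=Am$ behaves better. Since $\kappa m=\frac12\Omega r^n(f_0-f)j$, the troublesome factor of $f$ drops out:
\be
W'=A\Omega r^n\left(\eta+\tfrac12f_0\,j\right).
\label{eq:monotone}
\ee
When $\eta\geq0$, then, $W$ increases along each sheet from its value at the tip to $M$, whether or not the sheet is trapped. It plays the role here that the Geroch-Hawking mass on a maximal slice plays in \cite{EF}.

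It costs nothing to prove a little more than Eq.~\ref{eq:main}. Suppose that $-a\eta\leq\CL\leq b\eta$ for constants $a\geq1$ and $b\geq0$. This forces $\eta\geq0$. Let $W_0$ be the value of $W$ at the tip of $\CN_+$. At a regular center $W_0=0$, and on the cutoff $W_0>0$ because $f<0$. In both cases Eq.~\ref{eq:monotone} gives $0\leq W_0\leq W\leq M$, so $m\geq0$ and $f\leq f_0$ all along $\CN_+$. In both cases also $\tau_+\leq2W_0$, since $-2H=2W-2cn\,r^{n-1}Af_0$. Therefore
\begin{align}
\Gamma_+&=\tau_++\int_{\CN_+} dr\,A\Omega r^n\left(\eta+\CL+\tfrac12fj\right)\nonumber\\
&\leq2W_0+(1+b)\int_{\CN_+} dr\,W'=2W_0+(1+b)(M-W_0).
\label{eq:future}
\end{align}
On $\CN_-$, condition (i) says that $\tau_-=0$, that $W$ starts from zero, and that $f\geq0$. Therefore
\be
\Gamma_-=\int_{\CN_-} dr\,A\Omega r^n\left(\eta+\CL+\tfrac12fj\right)\geq-(a-1)\int_{\CN_-}dr\,W'=-(a-1)M.
\label{eq:past}
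\ee
Subtracting,
\be
\frac{dI}{dt}\leq(a+b)M+(1-b)W_0,\qquad 0\leq W_0\leq M.
\label{eq:general}
\ee
Setting $a=b=1$ proves Eq.~\ref{eq:main}.

\divider

We next go through the kinds of matter and the kinds of black hole to which these formulas apply. The condition $|\CL|\leq\eta$ survives adding Lagrangians and stress tensors, so the kinds of matter that obey it may be mixed freely.

For dust and null dust the standard Lagrangians vanish on shell \cite{Schutz,CMM}, and we may take $a=1$ and $b=0$. Then Eq.~\ref{eq:general} reads
\be
\frac{dI}{dt}\leq M+W_0.
\label{eq:dust}
\ee
This covers Vaidya collapse with any nondecreasing mass profile and inhomogeneous dust collapse, whenever (i) and (ii) hold. It also shows that for such matter \emph{a rate above $M$ is possible only if the patch reaches a singularity}. More generally, since Eq.~\ref{eq:master} holds off shell, we may delete $\CL$ from it while keeping the matter in Eq.~\ref{eq:einstein}. The purely gravitational part of the action therefore obeys Eq.~\ref{eq:dust} for \emph{any} matter that satisfies the dominant energy condition.

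For a perfect fluid the velocity-potential Lagrangian equals the pressure on shell, $\CL=p$ \cite{Schutz}. The condition $|\CL|\leq\eta$ is then $-\rho\leq p\leq\rho/3$, which includes radiation in four or more dimensions. A stiffer fluid with $0\leq p\leq w\rho$ and $1/3\leq w<1$ has $b=2w/(1-w)$, and obeys
\be
\frac{dI}{dt}\leq\frac{1+w}{1-w}\,M.
\label{eq:stiff}
\ee

For a radial electric field, the Maxwell Lagrangian used in \cite{CA} has $\CL=\eta=\rho_{\text{EM}}$ and $j=0$, where $\rho_{\text{EM}}$ is the energy density of the field. (A magnetic field has $\CL=-\eta$.) Charged collapse is thus included, and Eq.~\ref{eq:past} gives an improvement. If the rest of the matter obeys $|\CL|\leq\eta$ by itself, then
\be
\frac{dI}{dt}\leq2M-2\int_{\CN_-}dr\,A\Omega r^n\rho_{\text{EM}}.
\label{eq:charged}
\ee
Suppose the exterior becomes Reissner-Nordstr\"om with charge $Q$ and chemical potential $\mu$, and send $R\to\infty$. As $\CN_-$ approaches the horizon, the exterior field alone makes the subtracted term approach $\mu Q$, so $\limsup dI/dt\leq2M-\mu Q$. For small black holes this is weaker than the charged bound proposed in \cite{CA}. Unlike that bound, it holds at every size with no appeal to hair.

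For a collapse that leaves vacuum behind, the bound is saturated at late times. To be precise, let $n\geq2$, and let the region to the future of some sheet $\CN_+(t_1)$ be Schwarzschild-AdS with mass $M>0$ and temperature $T$. Suppose the event horizon runs from a regular center to $\CN_+(t_1)$ through a smooth region. A short burst of ingoing null dust is an example. Then, with $r_0\to0$,
\be
\frac{dI}{dt}=2M-O\!\left(t\,e^{-2\pi Tt}\right).
\label{eq:late}
\ee
In particular the coefficient in Eq.~\ref{eq:main} cannot be lowered.

To prove Eq.~\ref{eq:late}, note that for $t>t_1$ the future sheet lies in vacuum, so $\Gamma_+=2M-2cn\,r_0^{n-1}f_0(r_0)\to2M$. The past sheet contributes only inside the radius $r_1$ at which it crosses $\CN_+(t_1)$. From $t-t_1=2\int_{r_1}^Rdr/f$ we find that $f(r_1)$ is of order $e^{-2\pi Tt}$.

As $t\to\infty$, this inner part of $\CN_-$ converges smoothly to a compact segment of the horizon. Give it an affine parameter $\lambda$ such that $\sigma=dr/d\lambda$ equals one at the center. Then $A=\sigma_1/\sigma$, where $\sigma_1=\sigma(r_1)$. Also $f=2\sigma\bar\sigma$, where $-\bar\sigma$ is the derivative of $r$ along the ingoing null vector whose product with $\partial_\lambda$ is $-1$. The function $\bar\sigma$ is uniformly bounded, and at $r_1$ it stays away from zero. So $\sigma_1$ is of order $e^{-2\pi Tt}$. Using Eq.~\ref{eq:einstein},
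\be
\Gamma_-=\sigma_1\int d\lambda\,\Omega r^n(\eta+\CL)+\int dr\,H\kappa,\qquad H=2cn\,r^{n-1}\bar\sigma\,\sigma_1 .
\ee
The first term is $O(\sigma_1)$. Since $\kappa\geq0$ and $\int\kappa\,dr=\log(1/\sigma_1)$, the second is $O(\sigma_1\log(1/\sigma_1))$. This is Eq.~\ref{eq:late}.

(If the burst is a thin null shell, $H$ is constant across it and $\int\kappa\,dr=\log(f_0/f)$. Then $dI/dt=2M-cn\,r^{n-1}f\log(f_0/f)$, evaluated just outside the shell where $\CN_-$ crosses it. This is the rate found in \cite{CMM}.)

For the eternal neutral black hole, $A=1$ and $m'=0$, so only the tips contribute. The future tip gives $2M$. Once the past sheets meet in a joint, the past tip gives the logarithmic overshoot of \cite{Carmi}. That term vanishes as the joint approaches the horizon, and we recover the result of \cite{CA}. For the eternal charged black hole in four dimensions, both tips are joints that approach the horizons $r_\pm$, and $m'+\Omega r^2\CL=Q^2/r^2$. The late-time rate is $Q^2/r_--Q^2/r_+$, in agreement with \cite{CAlong,Cai}.

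For a two-sided black hole with time-dependent matter, the overshoot can be bounded. Keep the conditions on the matter in Eq.~\ref{eq:main}, and let $\CN_+$ end on the cutoff. In place of (i), let $\CN_-$ end on a past cutoff or at a joint, and assume that $j=0$ on its anti-trapped part. This allows the thermofield double state to be disturbed by matter thrown in from the boundaries, since such matter never enters the white hole. Then at all times
\be
\frac{dI}{dt}\leq\left(2+\frac{\lads^2}{e\,n^2\lct^2}\right)M,
\label{eq:twosided}
\ee
where $M$ is the mass on the side being evolved and $e$ is Euler's number.

Indeed, Eq.~\ref{eq:future} still gives $\Gamma_+\leq2M$. The integrand of $\Gamma_-$ is still nonnegative, so $\Gamma_-\geq\tau_-$. On a past cutoff $\tau_->0$. At a joint both sheets are expanding, so $f<0$ and hence $m\geq cn\,r^{n+1}/\lads^2$. Setting $z=n^2\lct^2|f|/r^2$, and using $z\log z\geq-1/e$ and $W\leq M$,
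\be
\tau_-=\frac{cAr^{n+1}}{n\lct^2}\,z\log z\;\geq\;-\frac{\lads^2}{e\,n^2\lct^2}\,W\;\geq\;-\frac{\lads^2}{e\,n^2\lct^2}\,M.
\ee
The coefficient of the excess is optimal. The joint of the eternal black hole passes through $z=1/e$. At that moment the ratio of the actual excess to the one allowed by Eq.~\ref{eq:twosided} is $[1+\lads^2/r^2+\lads^2/(e\,n^2\lct^2)]^{-1}$. This tends to one for large black holes and $\lct\gg\lads$.

\divider

The coefficient in Eq.~\ref{eq:stiff} diverges as $w\to1$, where a fluid resembles a massless scalar field. This suggests that the scalar is a severe test, and it is. \emph{In four dimensions, with $\CL=-\frac12(\nabla\phi)^2$, the ratio of $dI/dt$ to $M$ is unbounded.} It is unbounded even among smooth solutions that have no boundary sources and no trapped spheres in the patch. The scalar obeys the dominant energy condition, so that condition cannot replace our hypothesis on $\CL$.

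The WDW action of scalar waves has been studied perturbatively in \cite{Bernamonti} and numerically in \cite{Frey}. In \cite{Bernamonti} the leading change in the action was found to come from the matter term alone. Eq.~\ref{eq:master} explains this, since at leading order $\int Am'\,dr=M$ on both sheets. To prove unboundedness we need a particular family of waves.

The scalar has $\eta=0$ and $j=\phi'^2$. On $\CN_\pm$ its Lagrangian is $\CL=-\frac12f\phi'^2\mp\phi'\dot\phi/A$, where the dot denotes $\partial_v$ or $\partial_u$ at fixed $r$. When both tips are regular, Eqs.~\ref{eq:master}, \ref{eq:einstein} and \ref{eq:monotone} give the exact expressions
\be
\frac{dI}{dt}=-4\pi\sum_\pm\int_{\CN_\pm}dr\,r^2\dot\phi\,\phi',\qquad
M=2\pi\int_{\CN_\pm}dr\,Ar^2f_0\,\phi'^2.
\label{eq:scalar}
\ee
The rate involves $\dot\phi$ on the sheets, and the mass does not.

Set $\lads=1$ and $r=\tan x$. In global AdS the wave equation is $\partial_t^2\phi=r^{-2}\partial_x(r^2\partial_x\phi)$. Substitution shows that it has the regular solutions
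\be
\phi=\epsilon\,(\chi+\cot x\;\partial_x\chi),\qquad\chi=P(t+x)+P(t-x).
\label{eq:wave}
\ee
Take $dP/ds=y(s)\cos s$, with $y$ smooth and compactly supported in $(-\frac\pi2,\frac\pi2)$. Fix the constant of integration by $P(\infty)=-P(-\infty)$. The scalar data at $t=0$ then have compact support.

Use the same scalar data for the coupled Einstein-scalar system. For small $\epsilon$ the constraints are solved by radial integration, and the solution is exactly Schwarzschild-AdS near the boundary for an interval of time around $t=0$. We may therefore send $R\to\infty$. The part of each sheet that carries matter lies inside the domain of dependence of a compact spacelike ball, obtained by bending the initial slice up or down in the vacuum region. Solutions depend smoothly on their data there. So for fixed $y$ and small $\epsilon$ both tips are regular, nothing in the patch is trapped, and Eq.~\ref{eq:scalar} may be evaluated on Eq.~\ref{eq:wave} with errors $O(\epsilon^3)$.

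The sheets of the patch at time zero are $t=\pm(\frac\pi2-x)$. Parametrize them by $s=\pm(\frac\pi2-2x)$, so that $r=\sec s\mp\tan s$. On them $\phi/\epsilon=\text{const}+P(s)\mp\cot x\,dP/ds$. Writing $y_s=dy/ds$, we find
\be
r\,\frac{d\phi}{dx}=2\epsilon\,y_s\cos s,\qquad r\dot\phi=\epsilon\,(y\mp y_s\cos s),
\ee
where $d/dx$ is taken along the sheet. Inserting these in Eq.~\ref{eq:scalar} and integrating by parts once,
\be
\frac{dI}{dt}=-4\pi\epsilon^2\int y^2\sin s\,ds+O(\epsilon^3),\qquad
M=4\pi\epsilon^2\int y_s^2\cos^2\!s\,ds+O(\epsilon^3).
\ee
Now choose $y=\zeta(s)\,(Z-\sin s)$ with $Z$ a constant. Here $\zeta$ is a cutoff that equals one except within $2\delta$ of $\pm\frac\pi2$, vanishes within $\delta$ of those points, and has slope $O(1/\delta)$. Because of the weight $\cos^2s$, the cutoff changes both integrals by only $O(\delta)$. Thus
\be
\lim_{\delta\to0}\,\lim_{\epsilon\to0}\,\frac1M\frac{dI}{dt}
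=\frac{-\int(Z-\sin s)^2\sin s\,ds}{\int\cos^4\!s\,ds}=\frac{8Z}{3}.
\ee
Since $Z$ is arbitrary, the claim follows.

A surface term removes this violation. (The sensitivity of CA-duality to matter surface terms was emphasized, for the Maxwell field, in \cite{Goto}.) For a scalar with potential $V$, add the total derivative $\frac12\nabla\cdot(\phi\nabla\phi)$ to the Lagrangian. On a light sheet the resulting surface term depends only on the values of $\phi$ along the sheet. On shell we now have $\CL=\frac12\phi\,dV/d\phi-V$, while $\eta=V$. So Eq.~\ref{eq:main} holds for the modified action whenever
\be
0\leq\phi\,\frac{dV}{d\phi}\leq4V.
\ee
This includes the massless field, and any mass term and quartic coupling with nonnegative coefficients. The bound is uniform in $r_0$, though we do not claim that the modified action has a finite limit as $r_0\to0$.

\divider

The relation between action growth and $2M$ was discovered in \cite{CA} as a late-time property of particular stationary solutions. We have shown that it is the limiting case of an inequality that holds at every instant of a general spherical collapse. The future sheet can contribute at most $2M$, because the redshifted mass is monotonic. The past sheet can only subtract. A black hole approaches the limit because its past sheet is pressed against the horizon, where the subtraction is redshifted away.

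The same formula locates two ways in which the inequality fails. The overshoot of the eternal black hole comes from the joint inside the white hole, and is capped by Eq.~\ref{eq:twosided}. The violation by a scalar field comes from the matter Lagrangian, and has no cap. Anyone who wants CA-duality to respect Lloyd's bound instant by instant must therefore change the usual scalar action.

Our results concern the classical action, and they leave its identification with complexity a conjecture. They do not cover scalars of negative mass squared, for which $\eta$ can be negative, or patches with $j>0$ on the anti-trapped part of the past sheet. They give no lower bound on the rate, and the scalar example says nothing about long-time averages.

The most important restriction is spherical symmetry. Without it the sheets develop caustics, and gravitational waves may behave like the scalar above. We do not know whether a surface term can be found that extends Eq.~\ref{eq:main} to that setting.

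\end{document}
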